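\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp average decay for arithmetic measures]{Sharp average decay of the Fourier transform of arithmetic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier transform of measures, spherical averages, sumsets, decoupling}

\begin{document}

\begin{abstract}
We find the exact decay rate, in every dimension $d\ge4$, for spherical averages of the Fourier transform of measures carried by evenly distributed sets with small sumset. It is the rate exhibited by the lattice example of Luc\`a and Rogers. This follows from a sharp integrated dispersive estimate for the Schr\"odinger equation. With no additive hypothesis, we show that the same exponent governs $L^q$ averages as $q\to\infty$. A consequence is an asymptotically sharp bound for the higher additive energies of separated subsets of the sphere.
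\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive Borel measure on the unit ball of $\R^d$, with total mass $\|\mu\|$. We call it $\alpha$-dimensional if
$$
c_\alpha(\mu):=\sup_{x\in\R^d,\ r>0}r^{-\alpha}\mu(B(x,r))<\infty .
$$
A problem of Mattila is to find the supremum $\beta_d(\alpha)$ of the exponents $\beta$ such that\footnote{Implicit constants may depend on $d$ and on the exponents in the estimate, including an arbitrary $\varepsilon>0$. The letter $C$ denotes absolute constants. We write $e(t)=e^{2\pi it}$ and $\widehat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$, and $\sigma$ is surface measure on $\Sp$.}
\begin{equation*}
\|\widehat\mu(R\,\cdot\,)\|^2_{L^2(\Sp)}\lesssim c_\alpha(\mu)\|\mu\|R^{-\beta}
\end{equation*}
for all such measures and all $R\ge1$. In the plane it was solved by Mattila \cite{M} and Wolff \cite{W}. When $d\ge4$ and $\alpha>d/2$ we have
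$$
\alpha-1+\frac{d-\alpha}{d}\ \le\ \beta_d(\alpha)\ \le\ \alpha-1+\frac{2(d-\alpha)}{d}.
$$
The lower bound is due to Du and Zhang \cite{DZ}. The upper bound is due to Luc\`a and Rogers \cite{LR}, who placed $\mu$ on the $R^{-1}$-neighbourhood of a lattice with spacing $R^{-\alpha/d}$ and counted integer points on spheres. Du \cite{Du} lowered it using products of a lattice with a plate. The analogous problem for the paraboloid in $\R^3$ has recently been solved \cite{ZZ}, and a proof of Falconer's distance conjecture has been announced \cite{OAI}. For the sphere the problem remains open.

It is natural to ask whether the lattice of \cite{LR} is the worst set of its kind. Its two evident features are that it is evenly spread and that it has few sums.

\begin{definition}\label{grid}
Let $d/2\le\alpha\le d$ and $K,R\ge1$. An $R^{-1}$-separated set $P\subset B(0,1)$ is an \emph{$(\alpha,K)$-grid at scale $R$} if
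\begin{itemize}
\item[(i)] every ball of radius $R^{-1/2}$ contains at most $KR^{\alpha-d/2}$ points of $P$;
\item[(ii)] $P+P$ can be covered by $K\,\#P$ balls of radius $R^{-1}$.
\end{itemize}
\end{definition}

For measures supported near such a set, with $K\simeq1$, the weighted estimate of Carbery, Iliopoulou and Wang \cite{CIW} yields any rate below
\begin{equation}\label{curv}
\alpha-1+\frac{2(d-\alpha)}{d+1}.
\end{equation}
This uses only (i) and the curvature of the sphere. For the paraboloid, the rate \eqref{curv} is attained by the anisotropic lattices of \cite{BBCRV}, which satisfy both (i) and (ii) when $\alpha$ is near $d$. Thus curvature alone cannot give more. We obtain the sharp rate for the sphere.

\begin{theorem}\label{main}
Let $d\ge4$ and $d/2\le\alpha\le d$. Suppose that $\mu$ is $\alpha$-dimensional and supported in the $R^{-1}$-neighbourhood of an $(\alpha,K)$-grid at scale $R$. Then
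$$
\|\widehat\mu(R\,\cdot\,)\|^2_{L^2(\Sp)}\lesssim K^CR^{\varepsilon}\,c_\alpha(\mu)\|\mu\|\,R^{-\left(\alpha-1+\frac{2(d-\alpha)}{d}\right)}.
$$
\end{theorem}

The example of \cite{LR} has $K\simeq1$, so the exponent cannot be improved. We also have $K\simeq1$ when $P=R^{-\alpha/d}\Gamma\cap B(0,1)$ and $\Gamma$ is a fixed $1$-separated Meyer set, meaning a relatively dense set whose difference set is uniformly discrete. These include the cut-and-project quasicrystals. Proper generalised arithmetic progressions of rank $o(\log R)$ that satisfy (i) are covered too, and no algebraic relation between the generators is needed.

At $\alpha=d/2$ the rate is $d/2$, which is what Mattila's approach to distance sets requires. Iosevich and Rudnev \cite{IR} conjectured that a bound of this strength holds for all well-distributed sets. Theorem~\ref{main} confirms it for those that are contained in a grid. For lattices, estimates of this type are closely related to the work of Bentkus and G\"otze \cite{BG,G} on integer points in ellipsoids. Iosevich and Zhang \cite{IZ} have also used lattice weights to distinguish the sphere from the paraboloid.

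Theorem~\ref{main} will be deduced from the following estimate, which needs no frequency cut-off. We write $X^*=X+[-3,3]^d$.

\begin{theorem}\label{disp}
Let $d\ge4$ and $R\ge1$, and let $X\subset\Z^d\cap[-R,R]^d$ be nonempty. Suppose that $\#(X+X)\le K\,\#X$ and that every cube of side $R^{1/2}$ contains at most $M$ points of $X$. Then
$$
\int_{-R}^{R}\big\|\one_{X^*}\,e^{it\Delta}\,\one_{X^*}\big\|_{L^2\to L^2}\,dt\lesssim K^CR^\varepsilon M^{2/d}.
$$
\end{theorem}

The exponent $2/d$ is sharp, the estimate is false for $d\le3$, and it is false without the factor $K^C$; see Remark~\ref{sharp}.

The additive hypothesis can be dropped if we measure only the large values of the Fourier transform.

\begin{theorem}\label{large}
Let $d\ge4$ and $\varepsilon>0$. There exists $q<\infty$ such that
$$
\int_{\Sp}|\widehat\mu(R\xi)|^q\,d\sigma(\xi)\lesssim R^\varepsilon\,\sup_x\mu\big(B(x,R^{-1})\big)^{1-\frac2d}\,\sup_x\mu\big(B(x,R^{-1/2})\big)^{\frac2d}
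$$
for all $R\ge1$ and all probability measures $\mu$ on $B(0,1)$.
\end{theorem}

If $c_\alpha(\mu)\lesssim1$ and $\mu(B(x,R^{-1/2}))\lesssim R^{-d/2}$ for all $x$, this gives the rate of Theorem~\ref{main}. The normalised measure of \cite{LR} attains that rate for every $q$, since $|\widehat\mu(R\xi)|\simeq1$ on the relevant part of the sphere.

For a finite set $\Gamma$, let $E_k(\Gamma)$ be the number of solutions of $\gamma_1+\dots+\gamma_k=\gamma_{k+1}+\dots+\gamma_{2k}$ with $\gamma_i\in\Gamma$.

\begin{corollary}\label{energy}
Let $d\ge4$ and $\varepsilon>0$. There exists $k_0$ such that
$$
E_k(\Gamma)\lesssim\delta^{-\varepsilon}\,(\#\Gamma)^{2k-\frac{d}{d-2}}
$$
whenever $k\ge k_0$, $0<\delta\le1/2$ and $\Gamma\subset\Sp$ is $\delta$-separated.
\end{corollary}

Integer points on spheres show that $\frac d{d-2}$ cannot be increased. Decoupling \cite{BD} gives $\frac{d+1}{d-1}$ in its place, which is optimal for the paraboloid. See \cite{Mu} for earlier work on energies of integer points on spheres.

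These results fall short of Mattila's problem itself. We do not improve the bounds on $\beta_d(\alpha)$ for unrestricted measures, and we have not been able to remove (ii) from Theorem~\ref{main}. The recent number field constructions, such as \cite{CGK}, use progressions of rank comparable to $\log R$. For those, the theorem limits the possible gain to a constant raised to the rank, but does not exclude it.

As in the circle method, we write the spherical average in terms of the Schr\"odinger evolution and apply Weyl differencing. It then remains to count the times at which a bilinear form resonates. For lattices this is done in \cite{BG,G} by the geometry of numbers. The new step is to count these times with the decoupling theorem of Bourgain and Demeter \cite{BD}, applied to the paraboloid in $\R^{d+1}$. The link is the identity \eqref{key}, which shows that a product of two solutions has many large Fourier coefficients at each resonant time.

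In Section~\ref{s2} we deduce Theorem~\ref{main} from Theorem~\ref{disp}. Section~\ref{s3} contains the inputs from additive combinatorics and decoupling, and Theorem~\ref{disp} is proved in Section~\ref{s4}. The last two sections treat Theorem~\ref{large} and Corollary~\ref{energy}.

\section{Proof of Theorem~\ref{main}}\label{s2}

From now on we work with the multiplier operator $U_t=e^{-it\Delta/2\pi}$, whose symbol is $e(t|\xi|^2)$. By a unit cube we mean a translate of $[0,1)^d$ by an element of $\Z^d$. The following consequence of Theorem~\ref{disp} only asks for structure in $j$ of the variables, so it also applies to products of a lattice with a plate.

\begin{proposition}\label{sph}
Let $4\le j\le d$, and let $X\subset\Z^j$ satisfy the hypotheses of Theorem~\ref{disp} in dimension $j$. If $\nu$ is a complex measure supported in $(X+[-2,2]^j)\times[-R,R]^{d-j}$, then
$$
\int_{\Sp}|\widehat\nu|^2\,d\sigma\lesssim K^CR^\varepsilon M^{2/j}\sum_{Q}|\nu|(Q)^2,
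$$
where the sum is over unit cubes.
\end{proposition}

\begin{proof}
Choose $\varphi\in C_c^\infty([-1,1]^d)$ with $|\widehat\varphi|\ge1$ on $\Sp$. Choose a Schwartz function $\Phi$ with $|\Phi|\ge1$ on $[-4,4]^d$ and $\widehat\Phi$ supported in $B(0,1)$. The function $h=(\nu*\varphi)/\Phi(\cdot/R)$ is supported in $X^*\times\R^{d-j}$, and $\|h\|_2^2\lesssim\sum_Q|\nu|(Q)^2$. Since $\widehat\nu\,\widehat\varphi=\widehat h*R^d\widehat\Phi(R\,\cdot\,)$, the Cauchy--Schwarz inequality gives
$$
\int_{\Sp}|\widehat\nu|^2\,d\sigma\lesssim R\int_{||\xi|-1|\le1/R}|\widehat h(\xi)|^2\,d\xi .
$$
Let $\psi\ge0$ be a Schwartz function on $\R$ with $\psi\ge1$ on $[-3,3]$ and $\widehat\psi$ supported in $[-1,1]$. The right-hand side is at most
$$
R\int\psi\big(R(|\xi|^2-1)\big)|\widehat h(\xi)|^2\,d\xi=\int_{-R}^R\widehat\psi(t/R)\,e(-t)\,\langle U_th,h\rangle\,dt .
$$
Now $U_t$ is the tensor product of the evolution in the first $j$ variables with a unitary operator in the others. The result therefore follows from Theorem~\ref{disp} in dimension~$j$.
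\end{proof}

To prove Theorem~\ref{main}, let $P$ be the grid and let $\nu$ be the image of $\mu$ under $x\mapsto Rx$. Round each point of $RP$ to a nearest integer point, and call the resulting set $X$. Then $\nu$ is supported in $X+[-2,2]^d$ and $\#X\simeq\#P$. By Definition~\ref{grid}, we have $\#(X+X)\lesssim K\,\#X$ and we may take $M\lesssim KR^{\alpha-d/2}$. Moreover,
$$
\sum_Q\nu(Q)^2\lesssim c_\alpha(\mu)\|\mu\|R^{-\alpha}.
$$
Applying Proposition~\ref{sph}, with $j=d$ and $2R$ in place of $R$, we obtain the decay rate
$$
\alpha-\frac2d\Big(\alpha-\frac d2\Big)=\alpha-1+\frac{2(d-\alpha)}d,
$$
as claimed.\hfill$\Box$

\section{Sumsets and decoupling}\label{s3}

Let $X$ be as in Theorem~\ref{disp}. We will work on the torus
$$
\T=\R^d/L\Z^d,\qquad L=n^2,\qquad n=\lceil10R^{1/2}\rceil,
$$
and regard $X$ as a subset of it. Norms, convolutions and Fourier coefficients on $\T$ are taken with respect to the Haar probability measure $m$. The frequencies lie in $\Lambda=L^{-1}\Z^d$, and
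$$
U_tF(x)=\sum_{\xi\in\Lambda}\widehat F(\xi)\,e(x\cdot\xi+t|\xi|^2).
$$
Set $\rho=\#X/L^d$ and
$$
A=X^*-X^*=(X-X)+[-6,6]^d\subset\T,
$$
and write $iA$ for the $i$-fold sumset of $A$. These sets are symmetric, and they are unions of unit cubes up to null sets.

\begin{lemma}\label{sums}
Let $1\le i\le15$. Then $\rho\le m(iA)\lesssim K^{30}\rho$, and any cube of side $n$ meets $O(K^{31}M)$ of the unit cubes that make up $iA$.
\end{lemma}

\begin{proof}
The Pl\"unnecke--Ruzsa inequality \cite[Chapter 6]{TV} states that
$$
\#(iX-lX)\le K^{i+l}\,\#X ,
$$
and this gives the first claim. For the second, note that a cube of side $n$ in $\T$ contains $O(M)$ points of $X$. Thus we can greedily select $X'\subset X$ with $\#X'\gtrsim\#X/M$, whose points are at least $n$ apart in the $\ell^\infty$ distance. If $B$ is a half-open cube of side $n$, the translates of $(iX-iX)\cap B$ by the points of $X'$ are disjoint subsets of $(i+1)X-iX$. Hence $\#((iX-iX)\cap B)\lesssim K^{2i+1}M$.
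\end{proof}

Let $p=2(d+2)/d$, and partition $[-\frac12,\frac12)^d$ into half-open cubes $\theta$ of side $1/n$. Consider a finite sum $u=\sum_\xi a_\xi e(x\cdot\xi+t|\xi|^2)$ with frequencies in $[-\frac12,\frac12)^d$, and let $u_\theta$ be the part with $\xi\in\theta$. The decoupling theorem \cite{BD,BD2} states that
$$
\|u\|_{L^p(B)}\lesssim n^\varepsilon\Big(\sum_\theta\|u_\theta\|^2_{L^p(w_B)}\Big)^{1/2}
$$
for all balls $B\subset\R^{d+1}$ of radius $n^2$, where $w_B$ is an integrable weight adapted to $B$. When the frequencies lie in $\Lambda$, periodicity in $x$ turns this into
\begin{equation}\label{dec}
\|u\|_{L^p(\T\times[-L,L])}\lesssim L^{\frac1p+\varepsilon}\Big(\sum_\theta\sup_{t\in\R}\|u_\theta(\cdot,t)\|^2_{L^p(\T)}\Big)^{1/2}.
\end{equation}
By Galilean invariance, \eqref{dec} also holds for frequencies in any of the cubes $Q_\kappa=\kappa+[-\frac12,\frac12)^d$ with $\kappa\in\Z^d$.

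\begin{lemma}\label{str}
Let $1\le i,j\le15$ and $F=\rho^{-1}\one_{iA}*\one_{jA}$. Then
$$
\int_{-L}^L\int_\T|U_tF|^p\,dm\,dt\lesssim K^CR^\varepsilon\rho\,M^{2/d}.
$$
\end{lemma}

\begin{proof}
Let $A_i\subset(\Z/L\Z)^d$ index the unit cubes that make up $iA$, and set
$$
S_i(\xi)=L^{-d}\sum_{a\in A_i}e(-a\cdot\xi).
$$
For $\xi\in\Lambda\cap Q_\kappa$ we have
$$
|\widehat{\one_{iA}}(\xi)|\lesssim\tau_\kappa|S_i(\xi)|,\qquad\tau_\kappa:=\prod_{l=1}^d(1+|\kappa_l|)^{-1}.
$$
Also $|S_i|\le m(iA)$, and $\sum_{\Lambda\cap Q_\kappa}|S_i|^2=m(iA)$ by Plancherel's identity on $(\Z/L\Z)^d$.

For a cube $\theta\subset Q_\kappa$ of the partition, write $s_{i,\theta}^2=\sum_{\Lambda\cap\theta}|S_i|^2$. We claim that
\begin{equation}\label{cap}
s_{i,\theta}^2\lesssim K^C\rho\,Mn^{-d}.
\end{equation}
Let $\xi_\theta$ be the centre of $\theta$, and let $D(y)=e(y\cdot\xi_\theta)$ for $y\in\{0,\dots,n-1\}^d$, extended by zero to $(\Z/L\Z)^d$. Then $|\sum_yD(y)e(-y\cdot\xi)|\ge(2n/\pi)^d$ for $\xi\in\theta$. Plancherel's identity therefore gives
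$$
n^{2d}s_{i,\theta}^2\lesssim L^{-d}\sum_{x}\Big|\sum_y\one_{A_i}(x-y)D(y)\Big|^2 .
$$
The inner sum is $O(K^{31}M)$ by Lemma~\ref{sums}, and the sum of its absolute values over $x$ is at most $n^d\,\#A_i$. This proves \eqref{cap}.

Let $F_\theta$ be the part of $F$ with frequencies in $\theta$. By Plancherel's identity, and by the Cauchy--Schwarz inequality together with \eqref{cap} for $s_{j,\theta}$,
$$
\|U_tF_\theta\|_2\lesssim K^C\tau_\kappa^2\,s_{i,\theta},\qquad
\|U_tF_\theta\|_\infty\lesssim K^C\tau_\kappa^2\,s_{i,\theta}\Big(\frac{M}{\rho\,n^d}\Big)^{1/2}.
$$
We interpolate between these bounds and apply \eqref{dec} on each $Q_\kappa$, using $\sum_{\theta\subset Q_\kappa}s_{i,\theta}^2\lesssim K^{30}\rho$. As $\sum_\kappa\tau_\kappa^2<\infty$, the triangle inequality then yields
$$
\|U_tF\|_{L^p(\T\times[-L,L])}\lesssim K^CL^{\frac1p+\varepsilon}\rho^{\frac12}\Big(\frac M{\rho\,n^d}\Big)^{\frac12-\frac1p}.
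$$
Since $p/2-1=2/d$ and $L=n^2$, this is the desired estimate.
\end{proof}

\section{Proof of Theorem~\ref{disp}}\label{s4}

As $L\ge2\pi R$, it suffices to bound the integral of $\|\one_{X^*}U_t\one_{X^*}\|$ over $|t|\le L$. Define
$$
W=\frac{\one_{2A}*\one_{2A}+\one_A*\one_A}{m(2A)+m(A)},\qquad\omega=\widehat W .
$$
Then $\omega$ is an even probability distribution on $\Lambda$, and
\begin{equation}\label{W}
0\le W\le\one_{4A},\qquad\int_\T W\,dm\ge m(A).
\end{equation}
The resonance at time $t$ will be measured by
$$
b(t)=\sum_{h\in\Lambda}\omega(h)\,W(2th)\in[0,1].
$$
If $F$ has absolutely summable Fourier coefficients, then
\begin{equation}\label{sym}
\sum_{h\in\Lambda}\widehat F(h)\,W(2th)=\sum_{h\in\Lambda}\omega(h)\,F(2th),
\end{equation}
because both sides equal $\sum_{h,h'}\widehat F(h)\omega(h')e(2th\cdot h')$. The right-hand side is monotone in $F$, and this will allow us to exchange one weight for another.

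The theorem follows from the next two lemmas, since $b^{1/2}\le b^{2/d}$ when $d\ge4$.

\begin{lemma}\label{weyl}
For all $t\ne0$, we have $\|\one_{X^*}U_t\one_{X^*}\|_{L^2\to L^2}\lesssim K^C\,b(t)^{1/2}$.
\end{lemma}

\begin{proof}
Let $v=\one_{2A}*\one_A/m(A)$ and $w=v^2$. Viewed as a periodic function on $\R^d$, $w$ equals one on $X^*-X^*$. Thus $\one_{X^*}U_t\one_{X^*}$ is unchanged if we multiply the convolution kernel of $U_t$ by $w$. The new kernel has symbol
$$
\sum_{\eta\in\Lambda}\widehat w(\eta)\,e(t|\xi-\eta|^2),
$$
whose modulus is $|U_tw(-2t\xi)|$. It therefore suffices to bound $\|U_tw\|_\infty$.

We have $\widehat w=\widehat v*\widehat v$ and $|\widehat v|\le\lambda\omega$, where $\lambda=m(2A)/m(A)\lesssim K^{30}$. By the Cauchy--Schwarz inequality,
\begin{align*}
|U_tw(x)|^2&\le\lambda^2\sum_{\xi}\omega(\xi)\Big|\sum_\eta\widehat v(\eta)\,e\big(x\cdot\eta+t|\eta|^2+2t\xi\cdot\eta\big)\Big|^2\\
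&\le\lambda^4\sum_{\eta,\eta'}\omega(\eta)\omega(\eta')\,W\big(2t(\eta-\eta')\big)\\
&=\lambda^4\sum_h\widehat{W^2}(h)\,W(2th).
\end{align*}
By \eqref{sym} and the inequality $W^2\le W$, the last sum is at most $b(t)$.
\end{proof}

\begin{lemma}\label{count}
We have $\displaystyle\int_{-L}^Lb(t)^{2/d}\,dt\lesssim K^CR^\varepsilon M^{2/d}$.
\end{lemma}

\begin{proof}
Consider the initial data
$$
f=\frac{\one_{5A}*\one_{5A}}{m(5A)},\qquad g=\frac{\one_{15A}*\one_A}{m(A)},
$$
and set $c=m(A)/m(5A)\gtrsim K^{-30}$. The function $g$ equals one on $14A$. The function $f$ is nonnegative and supported in $10A$, and $0\le\widehat f\le m(5A)$. Moreover $f\ge c$ on $8A$. Indeed, if $a,a'\in4A$, then $a+a'=(a+y)+(a'-y)$ is a sum of two elements of $5A$ for every $y\in A$.

Let $G_t=U_tf\,\overline{U_tg}$. By Parseval's identity,
\begin{align*}
\widehat{G_t}(h)&=e(t|h|^2)\sum_{\xi}\widehat f(\xi+h)\,\overline{\widehat g(\xi)}\,e(2th\cdot\xi)\\
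&=e(t|h|^2)\int_\T f(x)\,g(x-2th)\,e(-h\cdot x)\,dm(x).
\end{align*}
If $2th\in4A$, then $g(x-2th)=1$ on the support of $f$. Hence
\begin{equation}\label{key}
|\widehat{G_t}(h)|=\widehat f(h)\qquad\text{whenever}\quad2th\in4A .
\end{equation}

We now bound $b(t)$ in terms of these coefficients. Let $r=(d+2)/2$ and $k=\lceil r\rceil$, and let $f^{*k}$ be the $k$-fold convolution of $f$. For $x\in4A$, by \eqref{W} and Jensen's inequality,
\begin{align*}
f^{*k}(x)\ge c\int_\T f^{*(k-1)}\,W\,dm&=c\sum_h\widehat f(h)^{k-1}\omega(h)\\
&\ge c\Big(\int_\T fW\,dm\Big)^{k-1}\ge c^k\,m(A)^{k-1}.
\end{align*}
Thus $W\le c^{-k}m(A)^{1-k}f^{*k}$ everywhere. Using \eqref{sym}, and then $\widehat f\le m(A)/c$, we find that
$$
b(t)\le c^{-k}m(A)^{1-k}\sum_h\widehat f(h)^k\,W(2th)\le c^{-k-1}m(A)^{1-r}\sum_{h\,:\,2th\in4A}\widehat f(h)^r .
$$
The exponent conjugate to $r$ is $p/2\le2$. By \eqref{key} and the Hausdorff--Young inequality, the last sum is at most $\|G_t\|_{p/2}^r$. We raise both sides to the power $2/d$, noting that
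$$
\frac{2(r-1)}d=1,\qquad\frac{2r}d=\frac p2,\qquad\frac{2(k+1)}d\le3 .
$$
This gives
$$
b(t)^{2/d}\le\frac{c^{-3}}{\rho}\int_\T|U_tf|^{p/2}\,|U_tg|^{p/2}\,dm .
$$
Each of $f$ and $g$ is a multiple, by a constant at most one, of a function considered in Lemma~\ref{str}. Integrating in $t$ and applying the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{remark}\label{sharp}
Three examples show the sharpness of Theorem~\ref{disp}.

First, let $X$ consist of the integer points in a cube of side $s\le R^{1/2}$. The operator norm is comparable to one for $|t|\ll s^2$, and $s^2\simeq M^{2/d}$. So the exponent cannot be lowered.

Second, let $X=\lfloor R^{1/2}\rfloor\Z^d\cap[-R,R]^d$, so that $K\simeq M\simeq1$. Testing on a single small bump shows that the norm is $\gtrsim R^{-d/4}$ when $t\simeq R$. The integral is then $\gtrsim R^{1-d/4}$, so the estimate fails for $d\le3$.

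Third, take $\ell\simeq R^{1/4}$ distinct primes $p_i\in[R^{1/2}/2,R^{1/2}]$, and let $X$ be the union of the sets $p_i\Z^d\cap[-R,R]^d$. Then $M\lesssim\ell$. The kernel of $U_t$ is a constant multiple of $t^{-d/2}e(-|x-y|^2/4t)$. Suppose that $t$, $x$ and $y$ are within a small constant of $p_ip_j/2$, $p_i\Z^d$ and $p_j\Z^d$ respectively, with $|x|,|y|\le R$. Then $x\cdot y/2t$ is close to an integer, and so $\|\one_{X^*}U_t\one_{X^*}\|\gtrsim1$ for such $t$. The integral is therefore $\gtrsim\ell^2$, which exceeds $M^{2/d}$ by a power of $R$.
\end{remark}

\section{Proof of Theorem~\ref{large}}\label{s5}

We prove the following rescaled estimate for level sets.

\begin{proposition}\label{level}
Let $d\ge4$ and $\varepsilon>0$. There exists $\eta>0$ with the following property. Let $\nu$ be a probability measure on $[-R,R]^d$ that gives mass at most $a$ to every cube of side $1$, and at most $b$ to every cube of side $R^{1/2}$. If $|h|\le1$, then the set
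$$
\Omega=\big\{\xi\in\Sp:\ |\widehat{h\nu}(\xi)|\ge R^{-\eta}\big\}
$$
satisfies $\sigma(\Omega)\lesssim R^\varepsilon a^{1-2/d}b^{2/d}$.
\end{proposition}

Theorem~\ref{large} follows by taking $h=1$, $q=d/\eta$, and $\nu$ the image of $\mu$ under $x\mapsto Rx$. The complement of $\Omega$ then contributes $O(R^{-d})$, which is acceptable because $a\gtrsim R^{-d}$ and $b\gtrsim R^{-d/2}$.

We will use the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}. It states that if $Y\subset\Z^d$ is finite and $E_2(Y)\ge(\#Y)^3/D$, then there is $X\subset Y$ with
$$
\#X\gtrsim D^{-C}\,\#Y,\qquad\#(X+X)\lesssim D^C\,\#X .
$$
To reach a set with large energy we convolve repeatedly until the growth slows. This device goes back to Bourgain; see \cite[Section 2.6]{TV}.

\begin{proof}[Proof of Proposition~\ref{level}]
We may suppose that $R\ge2$ and $\sigma(\Omega)>0$. Fix an integer $I$, to be chosen before $\eta$. Write $s\lessapprox s'$ if $s\le c'R^{c\eta}s'$, where $c$ depends only on $I$ and $d$, and $c'$ may also depend on $\eta$.

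Set $\beta_0=R^{-\eta}$ and $\beta_{i+1}=\beta_i^2/4$. Starting with $\nu_0=\nu$ and $h_0=h$, we construct probability measures $\nu_i$ on $[-2^iR,2^iR]^d$ and functions $|h_i|\le1$, for $i\le I$, such that
\begin{equation}\label{bias}
\int_\Omega|\widehat{h_i\nu_i}|\,d\sigma\ge\beta_i\,\sigma(\Omega).
\end{equation}
Given these at stage $i$, choose a unimodular $f_i$ with $f_i\,\widehat{h_i\nu_i}\ge0$ on $\Omega$, and let
$$
F_i(x)=\frac1{\sigma(\Omega)}\int_\Omega f_i(\xi)\,e(-x\cdot\xi)\,d\sigma(\xi).
$$
Then $|F_i|\le1$ and $\int|F_i|\,d\nu_i\ge\beta_i$. So the subset of $[-2^iR,2^iR]^d$ on which $|F_i|\ge\beta_i/2$ has $\nu_i$-mass at least $\beta_i/2$. By dyadic pigeonholing, there is a family of unit cubes meeting this subset whose $\nu_i$-masses are comparable and have sum $\gtrapprox1$. Choose one point of the subset in each of these cubes, and call the resulting set $Y_i$.

Let $u_i$ be the uniform probability measure on $Y_i$, and let $c_i=\overline{F_i}/|F_i|$ on $Y_i$. Then
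$$
\int_\Omega|\widehat{c_iu_i}|\,d\sigma\ge\sigma(\Omega)\int|F_i|\,du_i\ge\tfrac12\beta_i\,\sigma(\Omega).
$$
Define $\nu_{i+1}=u_i*u_i$ and $h_{i+1}\nu_{i+1}=(c_iu_i)*(c_iu_i)$. The Cauchy--Schwarz inequality gives \eqref{bias} at stage $i+1$.

Each chosen cube has $\nu_i$-mass $\gtrapprox1/\#Y_i$. Convolution with a probability measure does not increase the largest mass of a cube of a given size. Writing $M_i$ for the largest number of points of $Y_i$ in a cube of side $R^{1/2}$, it follows by induction that
\begin{equation}\label{inherit}
\frac1{\#Y_i}\lessapprox a,\qquad\frac{M_i}{\#Y_i}\lessapprox b .
\end{equation}

Since $1\le\#Y_i\lessapprox R^d$, there is an $i<I$ with $\#Y_{i+1}\lessapprox R^{d/I}\,\#Y_i$. Let $X_i\subset\Z^d$ consist of the integer parts of the points of $Y_i$. The cubes chosen at stage $i+1$ have $u_i*u_i$-mass $\gtrapprox1$. Hence $\gtrapprox(\#X_i)^2$ pairs from $X_i$ have their sum in a set of at most $2^d\,\#Y_{i+1}$ elements. By the Cauchy--Schwarz inequality,
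$$
E_2(X_i)\gtrapprox R^{-d/I}(\#X_i)^3 .
$$
The Balog--Szemer\'edi--Gowers theorem now provides $X\subset X_i$ and $K\lessapprox R^{Cd/I}$ such that $\#X\ge\#Y_i/K$ and $\#(X+X)\le K\,\#X$.

Let $\lambda=\sum c_i(y)\delta_y$, where the sum is over those $y\in Y_i$ whose integer part lies in $X$. As $|F_i|\ge\beta_i/2$ at each of these points,
$$
\tfrac12\beta_i\,\sigma(\Omega)\,\#X\le\int_\Omega f_i\,\widehat\lambda\,d\sigma\le\sigma(\Omega)^{1/2}\,\|\widehat\lambda\|_{L^2(\Sp)}.
$$
On the other hand, Proposition~\ref{sph} at scale $2^IR+1$ gives
$$
\|\widehat\lambda\|_{L^2(\Sp)}^2\lessapprox K^CM_i^{2/d}\,\#X .
$$
Combining these bounds with \eqref{inherit}, we obtain
$$
\sigma(\Omega)\lessapprox R^{Cd/I}\,\frac{M_i^{2/d}}{\#Y_i}\lessapprox R^{Cd/I}a^{1-2/d}b^{2/d}.
$$
It remains to take $I$ large and then $\eta$ small.
\end{proof}

\section{Proof of Corollary~\ref{energy}}

Let $N=\#\Gamma\lesssim\delta^{-d}$ and $u(x)=N^{-1}\sum_{\gamma\in\Gamma}e(x\cdot\gamma)$. The ratio $E_k(\Gamma)/N^{2k}$ is the mean value of $|u|^{2k}$, so it decreases with $k$ and it suffices to treat one large $k$. We may suppose that $\delta$ is small. Since $\frac d{d-2}\le2$, we may also suppose that the ratio is at least $N^{-2}$.

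Let $\phi(x)=\prod_{l=1}^d(1-|x_l|)_+$ and $\phi_r=r^{-d}\phi(\cdot/r)$, and set
$$
H(r)=\int|u|^{2k}\phi_r\,dx .
$$
Both $\phi$ and $|u|^{2k}$ have nonnegative Fourier transforms. Consequently
$$
N^{-2}\le\frac{E_k(\Gamma)}{N^{2k}}\le H(r)\le1,\qquad\sup_z\int|u|^{2k}\phi_r(\cdot-z)\,dx\le H(r).
$$
Fix an integer $J$. By pigeonholing, there is $R=\delta^{-2^j}$, with $1\le j\le J$, such that $H(R^{1/2})\le N^{2/J}H(R)$. The probability measure $d\nu=|u|^{2k}\phi_R\,dx/H(R)$ then satisfies the hypotheses of Proposition~\ref{level} with
$$
a\lesssim R^{-d}/H(R),\qquad b\lesssim R^{-d/2}N^{2/J}.
$$

By H\"older's inequality,
$$
\frac1N\sum_{\gamma\in\Gamma}\widehat{u\nu}(\gamma)=\int|u|^2\,d\nu\ge H(R)^{1/k}\ge\beta,\qquad\beta:=N^{-2/k}.
$$
Thus $|\widehat{u\nu}(\gamma)|\ge\beta/2$ for at least $\beta N/2$ points of $\Gamma$. Since $|\nabla\widehat{u\nu}|\lesssim R$, we have $|\widehat{u\nu}|\ge\beta/4$ on disjoint caps of radius $\simeq\beta/R$ about these points.

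Let $\varepsilon'>0$, and let $\eta$ be the corresponding constant in Proposition~\ref{level}. As $\beta\gtrsim R^{-d/k}$, we have $\beta/4\ge R^{-\eta}$ when $k\ge2d/\eta$ and $\delta$ is small. The proposition then yields
$$
\beta^dNR^{1-d}\lesssim R^{\varepsilon'}\,R^{1-d}\,H(R)^{-\frac{d-2}d}\,N^{\frac4{Jd}}.
$$
Rearranging, and recalling that $R\le\delta^{-2^J}$, we see that
$$
\Big(\frac{E_k(\Gamma)}{N^{2k}}\Big)^{\frac{d-2}d}\lesssim\delta^{-2^J\varepsilon'}\,N^{-1+\frac{2d}k+\frac4{Jd}}.
$$
Since $N\lesssim\delta^{-d}$, the result follows by choosing $J$ large, then $\varepsilon'$ small, and finally $k$ large.\hfill$\Box$

\end{document}
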